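\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\title[A short proof of the Thomae formula]{A short proof of the Thomae formula for general cyclic covers of $\mathbb{CP}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textbf{\textup{Proof}}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{abstract}
Let $X$ be a fully ramified cyclic cover of $\mathbb{CP}^1$. Kopeliovich's Thomae formula expresses certain theta constants of $X$ through a determinant of periods and the differences of the branch points. We give a short proof of this formula. Cauchy's theorem yields a linear relation between the periods of some explicit differentials, and the formula follows by taking a trace. The Szeg\H{o} kernel, the canonical bidifferential, Fay's identity and Rauch's variational formula are not needed.
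\end{abstract}
\maketitle

\section{Introduction}
Fix $N\geq 2$ and integers $R_1,\dots,R_m$ prime to $N$ whose sum is divisible by $N$. For distinct $\lambda_1,\dots,\lambda_m\in\mathbb{C}$ consider the compact Riemann surface $X$ of
$$y^N=\prod_{j=1}^m(x-\lambda_j)^{R_j}.$$
Its genus is $g=(N-1)(m-2)/2$, and we take $m\geq3$ so that $g\geq1$. One point $P_j$ lies over $\lambda_j$, and $N$ points $\infty_1,\dots,\infty_N$ lie over $\infty$. A canonical homology basis $a_1,\dots,a_g,b_1,\dots,b_g$ and a base point $z_0$ determine the period matrix $\tau$, the Abel map $u:X\to J(X)$ and the Riemann constant $K_{z_0}$.

Write $\{t\}$ for the fractional part of $t$, and $\overline{n}\in\{0,\dots,N-1\}$ for the residue of $n$ modulo $N$. Put
$$\mu_{lj}=\{lR_j/N\},\qquad d_l=\sum_{j=1}^m\mu_{lj},\qquad s_l=y^l\prod_{j=1}^m(x-\lambda_j)^{-\lfloor lR_j/N\rfloor},$$
and let $C$ be the $g\times g$ matrix of $a$-periods of the holomorphic differentials
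\begin{equation}\label{basis}
x^n\,dx/s_l,\qquad 1\leq l\leq N-1,\quad 0\leq n\leq d_l-2 .
\end{equation}
Our purpose is a new proof of the main theorem of \cite{Ko}.

\begin{thm}\label{main}
Let $\beta_1,\dots,\beta_m\in\{0,\dots,N-1\}$ satisfy
\begin{equation}\label{balance}
\sum_{j=1}^m\overline{\beta_j+kR_j}=\frac{m(N-1)}{2}\qquad(0\leq k\leq N-1),
\end{equation}
and let $e=u\bigl(\sum_j\beta_jP_j\bigr)+K_{z_0}-u\bigl(\sum_h\infty_h\bigr)$. Then $\theta[e](0,\tau)\neq0$, and
\begin{equation}\label{thomae}
\theta[e](0,\tau)=\alpha\sqrt{\det C}\,\prod_{i<j}(\lambda_i-\lambda_j)^{\beta_{ij}+\gamma_{ij}/2},
\end{equation}
where $\alpha$ does not depend on the branch points, $\gamma_{ij}=\sum_{l=0}^{N-1}\mu_{li}\mu_{lj}$, and
$$\beta_{ij}=\sum_{k=0}^{N-1}\left(\left\{\frac{\beta_i+kR_i}{N}\right\}-\frac{N-1}{2N}\right)\left(\left\{\frac{\beta_j+kR_j}{N}\right\}-\frac{N-1}{2N}\right).$$
\end{thm}

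As usual, the homology basis, the lift of $e$ to $\mathbb{C}^g$ and the branches of the roots are continued together with the branch points. The product is printed in \cite{Ko} over $i\neq j$. Each pair is to be counted once, as the differential equation at the end of that paper shows. We do not assume that $N$ is prime.

The case $N=2$ is due to Thomae \cite{Th}. Bershadsky and Radul \cite{BR} found the formula for $R_j=1$, and Nakayashiki \cite{Na} proved it. His method was carried over to a family of singular curves in \cite{EG}, to the curves above in \cite{Ko}, and to abelian covers in \cite{KZ}. It requires algebraic expressions for both the Szeg\H{o} kernel and the canonical bidifferential. These are compared by means of Fay's identity, the resulting projective connection is expanded at a branch point, and the outcome is matched with Rauch's formula for the variation of $\tau$.

We also differentiate with respect to a branch point and use the heat equation, an idea that goes back to Riemann, Thomae and Fuchs. The steps just listed are replaced by one observation. Let $H$ be the Hessian of $\log\theta[e]$ at the origin. By Cauchy's theorem, the vectors $A$ and $B$ of $a$- and $b$-periods of certain explicit differentials satisfy $H(B-\tau A)=2\pi\ii\,A$. The derivative of a holomorphic differential is a combination of these differentials and a holomorphic one. The trace of the holomorphic part then gives the product in \eqref{thomae}. Apart from elementary function theory, we rely only on the theorems of Abel and Riemann.

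Several ingredients are borrowed. The period relation is an integrated form of Fay's identity \cite[Corollary 2.12]{F}, which we prove directly in the form needed; see \cite{EEE} for related formulas for periods of the second kind. The sums $F$ and $G$ of Section \ref{algebraic} are, up to elementary factors, the algebraic Szeg\H{o} kernels of \cite{BR,Na,Ko}, although we use only their poles and zeros. The polynomials $p_{kl}$ occur in \cite{KZ}, and the differentiation of $dx/s_l$ occurs in \cite{BR,Na}. The non vanishing is proved by the eigenspace argument that \cite{Ko} adapts from Accola. The vanishing of the gradient of $\theta[e]$ was deduced in \cite{Na,Ko} from the Szeg\H{o} kernel; here it follows from Liouville's theorem.

There are other approaches. The elementary method of \cite{EiF,FZ,Z} compares different theta constants of one curve, and does not produce $\det C$. For $N=3$, Matsumoto and Terasoma \cite{MT} derive the formula from \cite{Na} by degeneration, and also evaluate the constant, which we do not attempt. Korotkin \cite{Kor} relates theta constants of arbitrary covers to isomonodromic tau functions, again through kernel functions.

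\section{Divisors of degree $g-1$ on a Riemann surface}\label{general}
In this section $X$ is any compact Riemann surface of genus $g\geq1$. We represent the homology basis by loops that cut $X$ into a polygon, and let $v$ be the column of normalized holomorphic differentials. For a meromorphic differential $\eta$ with no pole on the loops, $A(\eta)$ and $B(\eta)$ are the columns of its $a$- and $b$-periods. Thus $B(\eta)=\tau A(\eta)$ when $\eta$ is holomorphic. For a divisor $D$, let $L(D)$ be the space of meromorphic functions $f$ with $\Div f\geq-D$.

For $e=\tau\varepsilon+\delta$ with $\varepsilon,\delta\in\mathbb{R}^g$, the series
$$\theta[e](z,\tau)=\sum_{n\in\mathbb{Z}^g}\exp\Bigl(\pi\ii\,(n+\varepsilon)^t\tau(n+\varepsilon)+2\pi\ii\,(n+\varepsilon)^t(z+\delta)\Bigr)$$
differs from $\theta(z+e,\tau)$ by an exponential factor; here $\theta=\theta[0]$, an even function of $z$. For $p,q\in\mathbb{Z}^g$ there is a constant $\chi_{p,q}$ of modulus $1$ with
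\begin{equation}\label{quasi}
\theta[e](z+p+\tau q,\tau)=\chi_{p,q}\exp\bigl(-\pi\ii\,q^t\tau q-2\pi\ii\,q^tz\bigr)\,\theta[e](z,\tau).
\end{equation}
We use Riemann's theorem in the following form (\cite[Chapter VI]{FK}, \cite[Section 2.7]{GH}).
\begin{enumerate}
\item[(R1)] The divisor of $\theta$ on $J(X)$ is the hypersurface of points $u(E)+K_{z_0}$ with $E\geq0$ of degree $g-1$, taken with multiplicity one. The image under $u$ of a canonical divisor is $-2K_{z_0}$.
\item[(R2)] If $P\mapsto\theta(u(P)-c,\tau)$ is not identically zero, then its divisor $E$ has degree $g$, and $u(E)+K_{z_0}=c$ in $J(X)$.
\end{enumerate}

Let $D$ be a divisor of degree $g-1$ with $L(D)=0$. Put $e=u(D)+K_{z_0}$ and $\vartheta(z)=\theta[e](z,\tau)$. By (R1), the divisor of $\vartheta$ consists of the points of $\mathbb{C}^g$ over the classes $u(E-D)$ with $E\geq0$ of degree $g-1$. Hence $\vartheta(0)\neq0$, by Abel's theorem. Let $H$ be the Hessian matrix of $\log\vartheta$ at $0$.

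\begin{lem}\label{gradient}
Suppose that an automorphism $T$ of $X$ preserves $D$ and fixes no nonzero holomorphic differential. Then $\nabla\vartheta(0)=0$.
\end{lem}
\begin{proof}
Write $T^*v=Sv$. The matrix $S-I$ is invertible by hypothesis. The map $z\mapsto Sz$ preserves the period lattice and sends $u(E-D)$ to $u(TE-D)$, so it preserves the divisor of $\vartheta$. Therefore
$$\Phi(z)=\frac{\vartheta(Sz)\,\vartheta(-z)}{\vartheta(-Sz)\,\vartheta(z)}$$
is entire. By \eqref{quasi}, $|\vartheta(z)/\vartheta(-z)|$ is periodic for the lattice, and hence so is $|\Phi|$. By Liouville's theorem $\Phi$ is constant. Thus $0=\nabla\log\Phi(0)=2(S-I)^t\,\nabla\log\vartheta(0)$.
\end{proof}

\begin{prop}\label{periods}
Assume $\nabla\vartheta(0)=0$, and let $Q$ be a point off the loops. Let $F\neq0$ be a meromorphic function and $G$ a meromorphic differential with
$$\Div F\geq-D-Q,\qquad \Div G\geq D-Q.$$
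Then $\eta=FG$ satisfies
\begin{equation}\label{star}
H\bigl(B(\eta)-\tau A(\eta)\bigr)=2\pi\ii\,A(\eta).
\end{equation}
\end{prop}
\begin{proof}
Since $L(D)=0$, the space $L(D+Q)$ has dimension at most one. So $E=\Div F+D+Q$ is the only positive divisor equivalent to $D+Q$. Put $z(P)=\int_P^Qv$ for $P$ in the polygon. The function $\vartheta(z(P))$ is nonzero at $Q$, and it has the same zeros as $\theta(u(P)-u(Q)-e,\tau)$. By (R2) and Abel's theorem its divisor is $E$.

Consider the vector valued function
$$h(P)=(\nabla\log\vartheta)(z(P))-Hz(P).$$
Its poles are bounded by $E$, and it vanishes to order at least two at $Q$. As $\Div\eta\geq E-2Q$, the form $h\eta$ is holomorphic on the closed polygon. Let $\mathbf{e}_r$ be the $r$-th unit vector. When $P$ runs along $a_r$ or $b_r$, the vector $z(P)$ decreases by $\mathbf{e}_r$ or $\tau\mathbf{e}_r$. By \eqref{quasi}, $h$ then increases by $H\mathbf{e}_r$ or $(2\pi\ii\,I+H\tau)\mathbf{e}_r$ respectively. Apply Cauchy's theorem and pair the sides of the polygon, as in the proof of the bilinear relations:
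$$0=\oint h\eta=\sum_{r=1}^g\Bigl(H\mathbf{e}_r\int_{b_r}\eta-(2\pi\ii\,I+H\tau)\mathbf{e}_r\int_{a_r}\eta\Bigr).$$
This is \eqref{star}.
\end{proof}

\section{Cyclic covers}\label{cyclic}
We return to the curve of Theorem \ref{main}, with loops that avoid the points $P_j$ and $\infty_h$. Let $T(x,y)=(x,\omega y)$, where $\omega=\exp(2\pi\ii/N)$, and put
$$D_\infty=\sum_h\infty_h,\qquad D=\sum_j\beta_jP_j-D_\infty,\qquad \nu_{kj}=\overline{\beta_j+kR_j},$$
$$f_k=y^k\prod_j(x-\lambda_j)^{-\lfloor(\beta_j+kR_j)/N\rfloor}.$$
The functions $s_l$ and $f_k$ depend only on $l$ and $k$ modulo $N$, and sums over these indices run over $\mathbb{Z}/N\mathbb{Z}$. Composition with $T$ multiplies $s_l$ by $\omega^l$ and $f_k$ by $\omega^k$. We have
\begin{equation}\label{divisors}
\begin{gathered}
\Div dx=(N-1)\sum_jP_j-2D_\infty,\qquad \Div s_l=\sum_jN\mu_{lj}P_j-d_lD_\infty,\\
\Div f_k=\sum_j(\nu_{kj}-\beta_j)P_j,
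\end{gathered}
\end{equation}
where \eqref{balance} is the reason why $f_k$ has order zero over $\infty$.

It follows that the differentials \eqref{basis} are holomorphic. They are independent, since different $l$ give different eigenvalues of $T$. For $l\neq0$ the integer $d_l$ is positive, so their number is $\sum_{l\neq0}(d_l-1)=m(N-1)/2-(N-1)=g$. Hence they form a basis, $\det C\neq0$, and $T$ fixes no nonzero holomorphic differential.

\begin{lem}\label{nonvanishing}
The divisor $D$ has degree $g-1$, and $L(D)=0$. Moreover $2Ne=0$ in $J(X)$.
\end{lem}
\begin{proof}
By \eqref{balance} with $k=0$, $\deg D=m(N-1)/2-N=g-1$. The space $L(D)$ is stable under $T$. If it is not zero, it contains an eigenvector, which has the form $p(x)f_k$ with $p$ rational. The condition at $P_j$ reads $N\ord_{\lambda_j}p\geq-\nu_{kj}>-N$, so $p$ has no pole at $\lambda_j$. It has no other finite pole, and it vanishes at $\infty$. Hence $p=0$, a contradiction.

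By (R1), $2e$ is the image of $2D-\Div dx=\sum_j(2\beta_j-N+1)P_j$. This divisor multiplied by $N$ is the divisor of $\prod_j(x-\lambda_j)^{2\beta_j-N+1}$, because the exponents add up to zero.
\end{proof}

Thus Section \ref{general} applies to $D$. We conclude that $\theta[e](0,\tau)\neq0$, which is the first assertion of Theorem \ref{main}, and that $\nabla\vartheta(0)=0$ by Lemma \ref{gradient}.

Next we rewrite the exponents. The carry in the addition of $\nu_{kj}$ and $\overline{lR_j}$ modulo $N$ is
\begin{equation}\label{carry}
c_j(k,l)=\frac{\nu_{kj}-\nu_{k+l,j}}{N}+\mu_{lj}.
\end{equation}
It equals $1$ if $\nu_{k+l,j}<\nu_{kj}$, and $0$ otherwise. Summing \eqref{carry} over $k$, or over $j$ with the help of \eqref{balance}, gives
\begin{equation}\label{sums}
\sum_kc_j(k,l)=N\mu_{lj},\qquad \sum_jc_j(k,l)=d_l .
\end{equation}
From the definitions of $f_k$ and $s_l$,
\begin{equation}\label{quotient}
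\frac{f_k}{f_{k+l}}=\frac{p_{kl}(x)}{s_l},\qquad\text{where}\quad p_{kl}(x)=\prod_j(x-\lambda_j)^{c_j(k,l)}.
\end{equation}

\begin{lem}\label{exponents}
The integer $n_{ij}=\sum_{k,l}c_i(k,l)\,c_j(k,l)$ equals $2N(\beta_{ij}+\gamma_{ij}/2)$.
\end{lem}
\begin{proof}
Put $t_{kj}=\nu_{kj}/N-(N-1)/(2N)$. Then $\sum_kt_{kj}=0$, as $R_j$ is prime to $N$, and $c_j(k,l)=(t_{kj}-t_{k+l,j})+\mu_{lj}$. The mixed terms of the product vanish on summation over $k$, and so
\[
n_{ij}=\sum_{k,k'}(t_{ki}-t_{k'i})(t_{kj}-t_{k'j})+N\sum_l\mu_{li}\mu_{lj}=2N\beta_{ij}+N\gamma_{ij}.\qedhere
\]
\end{proof}

\section{The non singular case}
This section is an illustration and is not used later. By definition, $n_{ij}$ counts the unordered pairs $\{k,k'\}$ that the two sequences $(\nu_{ki})_k$ and $(\nu_{kj})_k$ put in the same order. Suppose that all $R_j=1$. Then the second sequence is obtained from the first by adding $s=\overline{\beta_j-\beta_i}$ modulo $N$. This reverses the order of two residues exactly when one of them is smaller than $N-s$ and the other is not. Hence
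$$n_{ij}=\binom N2-s(N-s).$$
For $N=2$ the exponent $n_{ij}/2N$ is $1/4$ if $\beta_i=\beta_j$ and $0$ otherwise, as in \cite{Th}. For $N=3$ it is $1/2$ or $1/6$, as in \cite{BR,Na} (see \cite[Section 2]{MT}).

\section{Algebraic construction of the differentials}\label{algebraic}
Fix an index $i$. For each $l$ define a polynomial and a differential by
$$\rho_l(x)=\frac1N\sum_kc_i(k,l)\prod_{j\neq i}\left(\frac{x-\lambda_j}{\lambda_i-\lambda_j}\right)^{c_j(k,l)},\qquad \eta_l=\frac{\rho_l(x)\,dx}{(x-\lambda_i)\,s_l}.$$
By \eqref{sums} and the definition of $n_{ij}$,
\begin{equation}\label{rho}
\deg\rho_l\leq d_l-1,\qquad \rho_l(\lambda_i)=\mu_{li},\qquad \sum_l\rho_l'(\lambda_i)=\frac1N\sum_{j\neq i}\frac{n_{ij}}{\lambda_i-\lambda_j}.
\end{equation}
(For $l=0$ all the carries vanish and $\rho_0=0$.)

\begin{prop}\label{eta}
Each $\eta_l$ satisfies \eqref{star}.
\end{prop}
\begin{proof}
Take $\xi\neq\lambda_i$ close to $\lambda_i$, so that the $N$ points over $\xi$ lie off the loops. Let $Q$ be one of them, and put
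$$F=\frac{1}{x-\xi}\sum_k\frac{f_k}{f_k(Q)},\qquad G=\frac{dx}{x-\xi}\sum_k\frac{f_k(Q)}{f_k}.$$
Both sums equal $N$ at $Q$. They vanish at the other points $T^tQ$ over $\xi$, because $\sum_k\omega^{\pm kt}=0$. So $F$ and $G$ have a simple pole at $Q$ and no other pole over $\xi$. By \eqref{divisors} and $0\leq\nu_{kj}\leq N-1$,
$$\ord_{P_j}F\geq-\beta_j,\qquad\ord_{P_j}G\geq\beta_j,\qquad\ord_{\infty_h}F\geq1,\qquad\ord_{\infty_h}G\geq-1,$$
and there are no poles elsewhere. Thus $\Div F\geq-D-Q$ and $\Div G\geq D-Q$, and $FG$ satisfies \eqref{star} by Proposition \ref{periods}.

Multiply the $k$-th term of $F$ by the $(k+l)$-th term of $G$ and use \eqref{quotient}. This gives
$$FG=\sum_ls_l(Q)\,\eta_{l,\xi},\qquad \eta_{l,\xi}=\sum_k\frac{p_{kl}(x)}{p_{kl}(\xi)}\,\frac{dx}{(x-\xi)^2\,s_l}.$$
Replacing $Q$ by $T^tQ$ multiplies the nonzero number $s_l(Q)$ by $\omega^{lt}$. The matrix $(\omega^{lt})$ is invertible and \eqref{star} is linear in $\eta$, so each $\eta_{l,\xi}$ satisfies \eqref{star}. Finally, multiply $\eta_{l,\xi}$ by $(\xi-\lambda_i)/N$ and let $\xi\to\lambda_i$. Only the terms with $c_i(k,l)=1$ survive, and the limit is $\eta_l$, uniformly on the loops.
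\end{proof}

\section{Variation of the periods and the Thomae formula}
Let the branch points move slightly, while the projections of the loops to the $x$-plane stay fixed. The entries of $C$ and $\tau$ are then holomorphic in the branch points. The derivative $\partial=\partial/\partial\lambda_i$ of a period may be taken under the integral sign, with $x$ fixed.

We replace \eqref{basis} by the basis
$$w_{ln}=(x-\lambda_i)^n\,dx/s_l,\qquad 1\leq l\leq N-1,\quad 0\leq n\leq d_l-2,$$
and arrange it in a row $w$. The change of basis is unitriangular and does not affect $\det C$, so from now on we write $C=A(w)$. Then $B(w)=\tau C$.

\begin{lem}\label{trace}
We have $\partial w=wM+\eta$, where $\eta$ is a row of differentials that satisfy \eqref{star}, and $M$ is a $g\times g$ complex matrix with
$$\tr M=-\frac1N\sum_{j\neq i}\frac{n_{ij}}{\lambda_i-\lambda_j}.$$
\end{lem}
\begin{proof}
Since $s_l^N=\prod_j(x-\lambda_j)^{N\mu_{lj}}$, we have
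$$\partial w_{ln}=(\mu_{li}-n)(x-\lambda_i)^{n-1}\,dx/s_l .$$
For $n\geq1$ this is a multiple of $w_{l,n-1}$. We take the corresponding entry of $\eta$ to be zero, and the diagonal entry of $M$ is zero. For $n=0$, expand $\rho_l$ in powers of $x-\lambda_i$. By \eqref{rho},
$$\partial w_{l0}=\eta_l-\rho_l'(\lambda_i)\,w_{l0}-\sum_{n=1}^{d_l-2}\frac{\rho_l^{(n+1)}(\lambda_i)}{(n+1)!}\,w_{ln}.$$
We take the entry of $\eta$ to be $\eta_l$, as Proposition \ref{eta} allows, and the diagonal entry of $M$ is $-\rho_l'(\lambda_i)$. If $d_l\leq1$ there is no $w_{l0}$, but then $\rho_l$ is constant. Hence $\tr M=-\sum_l\rho_l'(\lambda_i)$, and \eqref{rho} gives its value.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{main}}}]
The non vanishing was shown in Section \ref{cyclic}. Taking periods in Lemma \ref{trace}, we find
$$A(\eta)=\partial C-CM,\qquad B(\eta)=\partial(\tau C)-\tau CM,$$
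so that $B(\eta)-\tau A(\eta)=(\partial\tau)C$. Relation \eqref{star} becomes
$$H(\partial\tau)C=2\pi\ii\,(\partial C-CM).$$
Multiply on the right by $C^{-1}$ and take the trace:
\begin{equation}\label{traced}
\tr(H\,\partial\tau)=2\pi\ii\,\bigl(\partial\log\det C-\tr M\bigr).
\end{equation}

The point $e$ moves continuously with the branch points. By Lemma \ref{nonvanishing} its characteristics $\varepsilon,\delta$ lie in $\frac1{2N}\mathbb{Z}^g$, so they are constant. Termwise differentiation of the theta series (the heat equation) therefore gives
$$4\pi\ii\;\partial\log\theta[e](0,\tau)=\sum_{r,s}\frac{1}{\vartheta(0)}\frac{\partial^2\vartheta}{\partial z_r\partial z_s}(0)\,\partial\tau_{rs}=\tr(H\,\partial\tau),$$
where the last equality uses $\nabla\vartheta(0)=0$. Together with \eqref{traced} and Lemma \ref{trace}, this shows that for every $i$
$$\frac{\partial}{\partial\lambda_i}\log\theta[e](0,\tau)=\frac12\,\frac{\partial}{\partial\lambda_i}\log\det C+\sum_{j\neq i}\frac{n_{ij}/2N}{\lambda_i-\lambda_j}.$$
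As $n_{ij}=n_{ji}$, all the partial derivatives of
$$\theta[e](0,\tau)\,(\det C)^{-1/2}\prod_{i<j}(\lambda_i-\lambda_j)^{-n_{ij}/2N}$$
vanish, and this function is a constant $\alpha$. By Lemma \ref{exponents}, this is \eqref{thomae}.
\end{proof}

\end{document}
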